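\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{An elementary proof of the sharp bound for sub-matrices of log-concave random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate of Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann for the largest norm of a $k\times m$ sub-matrix of a random matrix with independent isotropic log-concave rows. It uses only two facts about log-concavity: Pr\'ekopa's theorem and Borell's lemma on the real line. It also removes the logarithmic losses from the original threshold and probability bound, and so yields the Restricted Isometry Property in the optimal range.
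\end{abstract}

\noindent{\bf Introduction}
\smallskip

This note contains a self-contained proof of the main theorem of \cite{CRAS}, in a sharper form. We begin with the problem behind that theorem.

A vector is called $m$-sparse if its support has at most $m$ elements. In Compressed Sensing one observes $\Gamma y$, where $\Gamma$ is an $n\times N$ matrix and $y\in\R^N$ is sparse, and tries to recover $y$. Cand\`es and Tao \cite{CT} showed that $\ell_1$-minimization succeeds if a multiple of $\Gamma$ nearly preserves the length of all sparse vectors. This is the Restricted Isometry Property (RIP).

We write $|\cdot|$ for both the Euclidean norm and cardinality, $P_I$ for the projection onto the coordinates in $I$, and $s_+=\max(s,0)$. The set of $m$-sparse unit vectors of $\R^N$ is $U_m=U_m(\R^N)$. The coordinates of a random vector $X$ are $X(j)$. We call $X$ isotropic log-concave if it has a log-concave density, $\E X=0$ and $\E X\otimes X=\mathrm{Id}$. The letter $C$ stands for a positive absolute constant which may change between occurrences, while $C_1,C_2,c_0,\kappa$ are fixed absolute constants.

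Throughout, the rows $Y_1,\ldots,Y_n$ of $\Gamma$ are independent isotropic log-concave vectors in $\R^N$, whose laws may differ. For $1\le k\le n$ and $1\le m\le N$ put
\[
\delta_m(\Gamma/\sqrt n)=\sup_{y\in U_m}\Big|\frac1n|\Gamma y|^2-1\Big|,
\qquad
\Gamma_{k,m}=\sup_{x\in U_k(\R^n)}\ \max_{|I|=m}\Big|P_I\sum_{i=1}^n x_iY_i\Big|.
\]
Thus $\Gamma_{k,m}$ is the largest operator norm of a $k\times m$ sub-matrix of $\Gamma$. A truncation argument of Bourgain \cite{B}, developed in \cite{ALPT,CRAS}, bounds the first quantity in terms of the second. Theorem~7 of \cite{CRAS} asserts that for $n\le N$ and $t\ge1$,
\begin{equation}\label{old}
\PP(\Gamma_{k,m}\ge Ct\lambda)\le\exp\big(-t\lambda/\sqrt{\log(3m)}\big),
\end{equation}
where $\lambda=\sqrt{\log\log(3m)}\,\sqrt m\log(eN/m)+\sqrt k\log(en/k)$.

The proof of (\ref{old}) appeared in \cite{Tail}. It starts from a strong form of Paouris' inequality \cite{Pao} and extends Lata{\l}a's combinatorial moment estimate \cite{L} for the number of large coordinates. It then passes through order statistics and projections of weighted sums, and ends with two different chaining arguments. For unconditional rows the factor $\sqrt{\log\log(3m)}$ was removed in \cite{Chevet}. We are not aware of an earlier removal in general.

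Two recent advances offer other routes to the estimates for a single vector: the solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture (see \cite{BK,BKL}) and Zhang's comparison of weak and strong moments \cite{Z}. We use neither of them, and no result of \cite{CRAS,Tail,L}. Even Paouris' inequality is proved below. The facts about log-concavity that we take for granted are the following.

\begin{itemize}
\item[(P)] (Pr\'ekopa \cite{Pr}.) Marginals of an integrable log-concave function are log-concave.
\item[(B)] (Borell \cite{Bo}.) There is an absolute constant $\kappa\ge1$ such that every real random variable $\zeta$ with a log-concave density, centered or not, satisfies $\PP(|\zeta|\ge u)\le2\exp\big(-u/(\kappa\,\E|\zeta|)\big)$ for all $u\ge0$.
\end{itemize}

\smallskip
\noindent{\bf Main results}
\smallskip

The bound for $\Gamma_{k,m}$ is Theorem~\ref{main}. Four lemmas lead to it. The first is the original inequality of Paouris \cite{Pao}, written in terms of conditional expectations.

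\begin{lemma}\label{paouris}
Let $X$ be isotropic log-concave in $\R^d$, let $t\ge0$, and let $A$ be an event with $\PP(A)\ge e^{-t}$. Then $\E\big(|X|\,\big|\,A\big)\le C_1(\sqrt d+t)$.
\end{lemma}

Conditioning on a convex set preserves log-concavity. Lata{\l}a \cite[Proposition~10]{L} combined this with Paouris' inequality to show that such a conditioning enlarges only a few coordinates. The events we need to estimate are not convex, however. The next lemma transfers information from convex sets to arbitrary ones, and it replaces the combinatorial part of \cite{L,Tail}. Its proof is a density increment, similar in spirit to the reduction to spread families in \cite{ALWZ}.

\begin{lemma}\label{extremal}
Let $\mu$ be a probability measure on $\R^N$ and let $B$ be a Borel set with $\mu(B)>0$. There is a closed convex set $K$ such that $\mu(B\cap K)\ge\mu(B)^2/4$ and
\[
\mu(H\,|\,B\cap K)\le2\sqrt{\mu(H\,|\,K)}\qquad\mbox{for every closed convex set }H.
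\]
\end{lemma}

Together these lemmas describe $X$ on a suitable part of any rare event. We write $\E_D$ for the expectation conditioned on $\{X\in D\}$.

\begin{lemma}\label{structure}
There are absolute constants $C_2\ge1$ and $c_0>0$ with the following property. Let $X$ be isotropic log-concave in $\R^N$, let $t\ge1$, and let $B$ be a Borel set with $\PP(X\in B)\ge e^{-t}$. Then there are a Borel set $D\subset B$ with $\PP(X\in D)>0$ and a set $J\subset\{1,\ldots,N\}$ such that
\[
|\E_DX|\le C_2t,\qquad \E_D|P_JX|^2\le C_2t^2,\qquad
\E_D\,X(j)^2e^{c_0|X(j)|}\le C_2\quad(j\notin J).
\]
\end{lemma}

We turn to sums. Instead of the norm $\max_{|I|=m}|P_Iy|$ we follow the smooth function
\[
\Phi(y)=\Big(\sum_{j=1}^N\varphi(y_j)\Big)^{1/2},\qquad
\varphi(s)=\begin{cases}e^s,&s\le0,\\ 1+s+s^2/2,&s\ge0.\end{cases}
\]
As in martingale inequalities for smooth norms (see \cite{Pi}), we add one summand at a time and expand to second order.

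\begin{lemma}\label{step}
Let $X$ be isotropic log-concave in $\R^N$, $y\in\R^N$ and $0<|a|\le c_0$. Then the random variable
\[
\xi(y,a,X)=\frac{\big(\Phi(y+aX)-e^{C_2a^2}\Phi(y)\big)_+}{2C_2|a|}
\]
satisfies $\E e^{\xi(y,a,X)}\le e$.
\end{lemma}

Along a sum $\sum x_iY_i$ with $|x|$ bounded, the factors $e^{C_2a^2}$ have a bounded product. The term $\sqrt m\log(eN/m)$ is therefore paid only once, whereas the triangle inequality would charge it to every block in a decomposition of $x$. A union bound over vectors with dyadic coordinates then gives the main result.

\begin{theorem}\label{main}
For all $1\le k\le n$, $1\le m\le N$ and $u\ge0$,
\[
\PP\big(\Gamma_{k,m}\ge C(\lambda_0+u)\big)\le e^{-u},\qquad\mbox{where}\quad
\lambda_0=\sqrt m\log\frac{eN}{m}+\sqrt k\log\frac{en}{k}.
\]
\end{theorem}

This contains (\ref{old}). Indeed, $\log\log3>1/16$ gives $\lambda_0\le4\lambda$, so the choice $u=t\lambda$ with $t\ge1$ yields
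\[
\PP(\Gamma_{k,m}\ge5Ct\lambda)\le e^{-t\lambda}\le\exp\big(-t\lambda/\sqrt{\log(3m)}\big).
\]
Matrices with independent symmetric exponential entries show that the threshold $\lambda_0$ and the exponential tail are both optimal up to constants (see \cite{Chevet}). The case $n=k=1$ is the uniform bound for projections in \cite[Theorem~3]{CRAS}, without the factor $\sqrt{\log(em)}$.

Bourgain's truncation, applied as in \cite{CRAS,Tail}, now gives the RIP theorem of those papers without the factor $\log\log(3m)$. By \cite{ALPT1}, the resulting range of $m$ is optimal up to the value of $c(\theta)$.

\begin{theorem}\label{rip}
For every $\theta\in(0,1)$ there is $c(\theta)>0$ such that, if $1\le m\le N$ and $m\log^2(eN/m)\le c(\theta)n$, then
\[
\PP\big(\delta_m(\Gamma/\sqrt n)>\theta\big)\le3\exp\big(-c(\theta)\sqrt n\big).
\]
\end{theorem}

\smallskip
\noindent{\bf Proofs}
\smallskip

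Like the proofs in \cite{Pao,Short}, our proof of Lemma~\ref{paouris} maps $X$ at random to a space of dimension $p$ in order to reach probabilities exponentially small in $p$. We then estimate the density of the image in two ways. Related uses of marginal densities and of dimension reduction appear in \cite{Pao2,MMP}.

\begin{proof}[Proof of Lemma~\ref{paouris}]
Fix an integer $p\ge1$ and put $R=64\sqrt d+8\kappa p$. We claim that
\begin{equation}\label{tail}
\PP(|X|\ge R)\le2^{1-p}.
\end{equation}
This suffices, since then $V=(|X|-64\sqrt d)_+/(8\kappa)$ satisfies
\[
\E(V\,|\,A)\le\sum_{p\ge0}\PP(V\ge p\,|\,A)\le\sum_{p\ge0}\min(1,2^{1-p}e^t)\le C(1+t).
\]

Let $G$ be a $p\times d$ matrix with independent $N(0,1/d)$ entries, $g$ a standard Gaussian vector in $\R^p$, and $X'$ a copy of $X$, with $G,g,X,X'$ independent. For fixed $G$, the vector $GX+g$ has density $(2\pi)^{-p/2}h_G$, where
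\[
h_G(w)=\E_{X'}\exp\big(-|w-GX'|^2/2\big).
\]
By (P), $\sqrt{h_G(w)h_G(0)}\le h_G(w/2)$. By Jensen's inequality and isotropy, $h_G(0)\ge\exp(-\sum G_{ij}^2/2)$. Hence
\[
\E_{X,g}\,h_G(GX+g)^{-1/2}=(2\pi)^{-p/2}\int_{\R^p}\sqrt{h_G}
\le\frac{2^p}{\sqrt{h_G(0)}}\le2^p\exp\Big(\frac14\sum_{i,j}G_{ij}^2\Big).
\]
Averaging over $G$ gives
\begin{equation}\label{upper}
\E\,h_G(GX+g)^{-1/2}\le2^p\Big(1-\frac1{2d}\Big)^{-dp/2}\le8^{p/2}.
\end{equation}

Now fix $x$ with $|x|\ge R$. If $|x-X'|\le R/2$ then $\langle X',x/|x|\rangle\ge R/2$, and by (B) this has probability at most $2e^{-R/(2\kappa)}\le2e^{-4p}$. Given $X'$, the vector $G(x-X')+g$ is centered Gaussian with covariance $(1+|x-X'|^2/d)\,\mathrm{Id}$. Therefore
\[
\E_{G,g}\,h_G(Gx+g)=\E\Big(2+\frac{|x-X'|^2}{d}\Big)^{-p/2}
\le\Big(\frac{2\sqrt d}{R}\Big)^p+2e^{-4p}\le3\cdot32^{-p}.
\]
By Jensen's inequality in $(G,g)$, the left side of (\ref{upper}) is thus at least $\PP(|X|\ge R)\,32^{p/2}/\sqrt3$. This proves (\ref{tail}).
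\end{proof}

\begin{proof}[Proof of Lemma~\ref{extremal}]
Let $M$ be the supremum of $\mu(B\cap K)/\sqrt{\mu(K)}$ over closed convex sets $K$ of positive measure. Then $\mu(B)\le M\le1$. Choose $K$ with
\begin{equation}\label{choice}
\mu(B\cap K)\ge\tfrac12M\sqrt{\mu(K)}.
\end{equation}
Since $\mu(K)\ge\mu(B\cap K)$, we get $\sqrt{\mu(B\cap K)}\ge\mu(B)/2$. If $H$ is closed and convex then so is $K\cap H$, whence $\mu(B\cap K\cap H)\le M\sqrt{\mu(K\cap H)}$. Divide this by (\ref{choice}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{structure}]
Apply Lemma~\ref{extremal} to the law $\mu$ of $X$ and put $D=B\cap K$. Then $\mu(K)\ge\mu(D)\ge e^{-2t}/4\ge e^{-4t}$. Lemma~\ref{paouris}, applied to $\langle X,v\rangle$ for every unit vector $v$, gives $|\E_DX|\le5C_1t$.

Set
\[
s_j=\E_K|X(j)|,\qquad J=\{j:\ s_j>2C_1\},\qquad s=\Big(\sum_{j\in J}s_j^2\Big)^{1/2}.
\]
If $J\ne\emptyset$, then $P_JX$ is isotropic log-concave in $\R^J$ by (P). Jensen's inequality and Lemma~\ref{paouris} give
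\[
s\le\E_K|P_JX|\le C_1\sqrt{|J|}+4C_1t\le s/2+4C_1t.
\]
So in every case $s\le8C_1t$.

The measure $\mu(\cdot\,|\,K)$ has a log-concave density, so (B) applies to its coordinates. Using Lemma~\ref{extremal} for the two half-spaces $\{\pm z_j\ge u\}$, we obtain for $u>0$
\[
\mu\big(|z_j|\ge u\,\big|\,D\big)\le2\sqrt{2\mu\big(|z_j|\ge u\,\big|\,K\big)}\le4\exp\big(-u/(2\kappa s_j)\big).
\]
Integration gives $\E_DX(j)^2\le32\kappa^2s_j^2$, and hence $\E_D|P_JX|^2\le32\kappa^2s^2\le Ct^2$. For $j\notin J$ the tail above is at most $4\exp(-u/(4\kappa C_1))$, which gives the last assertion with $c_0=1/(8\kappa C_1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
The function $\varphi$ is twice continuously differentiable, and
\[
\varphi'(s)^2\le2\varphi(s),\qquad
\varphi''(s+v)=\min(1,e^{s+v})\le\min\big(1,\varphi(s)e^{|v|}\big).
\]
In particular $w=(\varphi'(y_j))_{j\le N}$ satisfies $|w|\le\sqrt2\,\Phi(y)$. For any set $J$, Taylor's formula gives
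\[
\Phi(y+aX)^2\le\Phi(y)^2+a\langle w,X\rangle
+\frac{a^2}2\Big(|P_JX|^2+\sum_{j\notin J}\varphi(y_j)X(j)^2e^{c_0|X(j)|}\Big).
\]
Let $t\ge1$, $b=e^{C_2a^2}\Phi(y)+C_2|a|t$ and $B=\{z:\ \Phi(y+az)>b\}$. Suppose that $\PP(X\in B)\ge e^{-t}$. With $D$ and $J$ from Lemma~\ref{structure} we get
\[
\E_D\Phi(y+aX)^2\le\Phi(y)^2+\sqrt2\,C_2|a|t\,\Phi(y)+\frac{C_2a^2}2\big(t^2+\Phi(y)^2\big)\le b^2,
\]
which contradicts $D\subset B$. So $\PP(X\in B)<e^{-t}$. For $\xi=\xi(y,a,X)$ this says that $\PP(\xi>u)<e^{-2u}$ whenever $u\ge1/2$. Consequently $\E e^\xi\le e^{1/2}+\int_{1/2}^\infty e^{-u}\,du<e$.
\end{proof}

In the next proof the coordinates of $x$ are grouped by size, as in \cite{B,ALPT}.

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Dyadic vectors.} Let $r$ be the integer with $4^r\le k<4^{r+1}$. For $0\le\ell\le r$ put
\[
\Lambda_\ell=\big\{x\in\{0,\pm1,\pm2^{-1},\ldots,\pm2^{-\ell}\}^n:\ |x|^2\le8\big\}.
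\]
Given $x\in U_k(\R^n)$, round each non-zero $|x_i|$ up to the nearest of $1,2^{-1},\ldots,2^{-r}$. The resulting vector $\bar x$ has $|\bar x|^2\le4+k4^{-r}\le8$, and $x$ lies in the box with vertices $(\pm\bar x_i)_{i\le n}$. Hence $U_k(\R^n)\subset\mathrm{conv}\,\Lambda_r$.

If $x\in\Lambda_\ell$, then $2^\ell x$ is an integer vector, so its $\ell_1$-norm is at most $|2^\ell x|^2\le d_\ell:=8\cdot4^\ell$. Thus $x$ has at most $d_\ell$ non-zero coordinates. Counting the possible positive and negative parts of $2^\ell x$, and using $4^\ell\le n$, we also get
\begin{equation}\label{count}
|\Lambda_\ell|\le\binom{2n+d_\ell}{d_\ell}\le\big(e^2n/4^\ell\big)^{d_\ell}.
\end{equation}

{\it Adding the rows.} Let $\tau=\log(N/m)$ and $S_0=(-\tau,\ldots,-\tau)\in\R^N$, so that $\Phi(S_0)=\sqrt m$. For $x\in\Lambda_r$, list the support of $x$ as $i_1,\ldots,i_q$ in order of decreasing $|x_i|$, breaking ties by the index. For $1\le s\le q$ define
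\[
S_s=S_{s-1}+c_0x_{i_s}Y_{i_s},\qquad \xi_s(x)=\xi(S_{s-1},c_0x_{i_s},Y_{i_s})\ge0.
\]
By definition, $\Phi(S_s)\le\exp(C_2c_0^2x_{i_s}^2)\,\Phi(S_{s-1})+2C_2c_0|x_{i_s}|\,\xi_s(x)$. Since $|x|^2\le8$, iteration gives
\begin{equation}\label{iterate}
\Phi\Big(S_0+c_0\sum_{i=1}^nx_iY_i\Big)\le C\Big(\sqrt m+\sum_{s=1}^q|x_{i_s}|\,\xi_s(x)\Big).
\end{equation}
The row $Y_{i_s}$ is independent of $Y_{i_1},\ldots,Y_{i_{s-1}}$. So Lemma~\ref{step} and successive conditioning yield $\E\exp\big(\sum_s\xi_s(x)\big)\le e^q$.

{\it The union bound.} Put
\[
M_\ell=\max_{x\in\Lambda_\ell}\sum_s\xi_s(x),\qquad Z=\sum_{\ell=0}^r2^{-\ell-1}M_\ell.
\]
By (\ref{count}), $\E e^{M_\ell}\le|\Lambda_\ell|e^{d_\ell}\le(en/4^\ell)^{3d_\ell}$. The weights $2^{-\ell-1}$ sum to less than $1$, so H\"older's inequality gives
\begin{equation}\label{laplace}
\log\E e^Z\le12\sum_{\ell=0}^r2^\ell\log\frac{en}{4^\ell}
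\le12\sqrt k\sum_{i\ge0}2^{-i}\log\frac{4^{i+1}en}{k}\le96\sqrt k\log\frac{en}k.
\end{equation}
Let $x\in\Lambda_r$. Replacing by zero its coordinates of modulus less than $2^{-\ell}$ produces a vector $x'\in\Lambda_\ell$. Because of the chosen order, the sequence $(\xi_s(x'))_s$ is an initial segment of $(\xi_s(x))_s$. Hence the $\xi_s(x)$ with $|x_{i_s}|=2^{-\ell}$ add up to at most $M_\ell$, and the sum on the right of (\ref{iterate}) is at most $2Z$. This holds for all $x\in\Lambda_r$ simultaneously.

{\it Conclusion.} For $v\in\R^N$ we have $|v_j|\le\tau+(v_j-\tau)_++(-v_j-\tau)_+$. Since $s_+^2\le2\varphi(s)$, it follows that for $|I|=m$,
\[
|P_Iv|\le\tau\sqrt m+\sqrt2\,\Phi(S_0+v)+\sqrt2\,\Phi(S_0-v).
\]
Take $v=c_0\sum x_iY_i$ with $x\in\Lambda_r$, and apply (\ref{iterate}) to $x$ and $-x$. As $U_k(\R^n)\subset\mathrm{conv}\,\Lambda_r$, we obtain
\[
\Gamma_{k,m}\le C\big(\sqrt m\log(eN/m)+Z\big).
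\]
Finally, (\ref{laplace}) and Markov's inequality give $\PP\big(Z\ge96\sqrt k\log(en/k)+u\big)\le e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rip}]
Let $\eta\in(0,1/2)$ be small enough in terms of $\theta$, and set $c(\theta)=\theta^2\eta^2/40$. The hypothesis forces $\eta n\ge1$, so $k=\lceil\eta n\rceil\le2\eta n\le n$. By Theorem~\ref{main}, outside an event of probability at most $\exp(-\sqrt{\eta n})$,
\[
\Gamma_{k,m}^2\le C\eta n\log^2(e/\eta)\le\theta n/8.
\]
When this holds, for each $y\in U_m$ fewer than $k$ of the numbers $Q_i=\langle Y_i,y\rangle^2$ exceed $1/\eta$, since otherwise $\Gamma_{k,m}^2\ge n$. Thus $\sum_i(Q_i-1/\eta)_+\le\Gamma_{k,m}^2\le\theta n/8$. Also, by (B), $\E(Q_i-1/\eta)_+\le\eta\,\E Q_i^2\le C\eta\le\theta/8$.

For fixed $y$, Hoeffding's inequality shows that $\frac1n\sum_i\min(Q_i,1/\eta)$ is within $\theta/4$ of its mean, except with probability at most $2\exp(-\theta^2\eta^2n/8)=2e^{-5c(\theta)n}$. Choose a $1/4$-net of at most $9^m$ points in the unit sphere of each $m$-dimensional coordinate subspace. Altogether these nets have at most $(9eN/m)^m\le e^{4c(\theta)n}$ points. So, with probability at least $1-e^{-\sqrt{\eta n}}-2e^{-c(\theta)n}$, each of these points satisfies $\big|\frac1n|\Gamma y|^2-1\big|\le\theta/2$. The maximum modulus of a quadratic form on a sphere is at most twice its maximum modulus on a $1/4$-net, and the theorem follows.
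\end{proof}

\end{document}
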